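\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{stand}[thm]{Standing Hypotheses}
\newtheorem{struct}[thm]{Structure Conditions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
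\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\title[Quasi-Minimizers without the Sobolev Inequality]{Nonhomogeneous Quasi-Minimizers on Metric Spaces without the Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gong, Manfredi and Parviainen on H\"older continuity and the Harnack inequality for nonhomogeneous quasi-minimizers and De Giorgi classes on metric measure spaces. It works directly from the doubling condition and the $(1,p)$-Poincar\'e inequality. It needs no Sobolev inequality, no self-improvement of the Poincar\'e inequality, no superlinear recursion and no covering argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns functions that nearly minimize an energy of $p$-growth on a metric measure space. The Euclidean model is
\[
\int \big(|\nabla u|^p+fu\big)\,dx,\qquad 1<p<\infty,
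\]
and on a metric space $|\nabla u|$ is replaced by the minimal weak upper gradient. Gong, Manfredi and Parviainen \cite{GMP} proved that if the measure is doubling and a $(1,p)$-Poincar\'e inequality holds, then quasi-minimizers of such energies are locally H\"older continuous and satisfy a Harnack inequality. They proved the same for all functions in a nonhomogeneous De Giorgi class. We give a short proof of both results (Theorems \ref{thm_holder} and \ref{thm_harnack}).

The starting point is a substitute for the sub-mean value property. For a large constant $A$, the quantity
\[
k+A\Big(\dashint_B (u-k)_+^p\,d\mu\Big)^{1/p}
\]
dominates the average of $u$ over the ball $B$. Up to the nonhomogeneous term, it does not increase if we replace $B$ by $\frac14B$ and raise $k$ suitably (Lemma \ref{lemma_monotone}). The reason is that once $k$ exceeds all averages of $u$ at a small scale, $(u-k)_+$ is bounded by the distance from $u$ to these averages, and the Poincar\'e inequality makes that distance small. Pointwise bounds follow at once. A logarithmic cut-off turns them into an expansion of positivity, from which both theorems follow quickly.

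In $\R^n$ the results go back to De Giorgi \cite{DG}, Giaquinta and Giusti \cite{GG84}, and DiBenedetto and Trudinger \cite{DT}. Kinnunen and Shanmugalingam \cite{KS} treated the homogeneous case on metric spaces. Both \cite{KS} and \cite{GMP} use the Sobolev inequality, De Giorgi's superlinear recursion, and an isoperimetric-type lemma. That lemma requires a Poincar\'e inequality with exponent below $p$, which \cite{GMP} obtains from the deep theorem of Keith and Zhong \cite{KZ}; see \cite{BB19} for noncomplete spaces. The proof in \cite{KS} also uses the Krylov--Safonov covering lemma.

None of these tools appears below. Besides the calculus rules for upper gradients, the only outside result needed is Lebesgue's differentiation theorem. The hypothesis is also weaker than in \cite{GMP}: we need the Caccioppoli inequality only for radii in ratio $2$, and with an error term that does not involve level sets.

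The argument owes much to earlier work. Raising levels along shrinking balls is an idea of Kilpel\"ainen and Mal\'y \cite{KM}; see \cite[Lemma 3.1]{BeM} for a version with an error term. The closest predecessor of Lemmas \ref{lemma_monotone} and \ref{lemma_submean} is Wang's linear iteration \cite[Lemmas 3 and 4]{Wang} for linear equations in $\R^n$. All of these rest on the Sobolev inequality. We use instead a pseudo-Poincar\'e inequality, a tool familiar from proofs of Sobolev inequalities \cite{SC}, which we obtain by the telescoping argument of \cite{HK}. The quantity displayed above also occurs in the theory of risk measures \cite{Kr}.

The logarithm is Moser's \cite{Mo}. It was applied to De Giorgi classes by DiBenedetto and Gianazza \cite{DGi}, and by Klaus and Liao \cite{KL}, whose short proof of H\"older continuity takes the supremum estimate as known. Deducing the Harnack inequality from oscillation decay and expansion of positivity follows Landis and DiBenedetto \cite{DiB}, as does \cite{GMP}. Other Euclidean simplifications are due to Tilli \cite{Ti} and to Li and Zhang \cite{LZ}. Our contribution is the proof of the linear step from the Poincar\'e inequality alone, and the resulting self-contained route to both theorems.

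One hypothesis in \cite{GMP} needs a correction. The Harnack inequality is stated there for balls with $4B\subset\Om$. We require $4\Lambda B\subset\Om$, where $\Lambda$ is the dilation in the Poincar\'e inequality. The two conditions agree when $\Lambda=1$, and Example \ref{eg} shows that the statement with $4B$ is false in general. The need for this dilation was first observed by Bj\"orn and Marola \cite[Section 10]{BjM}.

Section \ref{sect_prelim} fixes the setting and proves two elementary lemmas. Section \ref{sect_qmin} derives the Caccioppoli inequality for quasi-minimizers; a reader interested only in De Giorgi classes may skip it, along with Proposition \ref{prop_qmin}. Section \ref{sect_locbdd} contains the mean value estimate, and Sections \ref{sect_holder} and \ref{sect_harnack} contain the two theorems.

\section{Preliminaries}\label{sect_prelim}

\subsection{Notation}
Let $(X,d)$ be a metric space with a Borel measure $\mu$, and fix $p>1$. Balls are open, and $\lambda B(x,r)=B(x,\lambda r)$. Suprema, infima and oscillations of measurable functions are essential ones. We put $u_\pm=\max\{\pm u,0\}$ and
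\[
u_B=\dashint_B u\,d\mu=\frac1{\mu(B)}\int_Bu\,d\mu,\qquad
\|u\|_B=\Big(\dashint_B|u|^p\,d\mu\Big)^{1/p}.
\]
We write $E\Subset\Om$ if $E$ is bounded and has positive distance from $X\setminus\Om$. In a complete doubling space this is relative compactness in the open set $\Om$.

\subsection{Doubling measures}
The measure is \emph{doubling} if $0<\mu(2B)\le c_\mu\,\mu(B)<\infty$ for all balls $B$. With $Q=\log_2c_\mu$, this gives
\begin{equation}\label{eq_doubling}
\mu(B(x,R))\le c_\mu(R/r)^Q\mu(B(x,r)),\qquad 0<r\le R.
\end{equation}
Lebesgue's theorem holds for such measures \cite[Theorem 1.8]{He}: if $u$ is locally integrable, then $u_{B(x,r)}\to u(x)$ as $r\to0$ for a.e.\ $x$. We call these $x$ \emph{Lebesgue points}.

\subsection{Newtonian spaces and Poincar\'e inequalities}
A Borel function $g\ge0$ is a \emph{weak upper gradient} of $u$ if $|u(x)-u(y)|\le\int g\,ds$ along every rectifiable curve with endpoints $x,y$, outside a family of curves of $p$-modulus zero. The space $N^{1,p}(U)$ consists of those $u\in L^p(U)$ that have a weak upper gradient in $L^p(U)$, and $g_u$ denotes the minimal one. We write $u\in N^{1,p}_{\loc}(\Om)$ if $u\in N^{1,p}(U)$ for all open $U\Subset\Om$, and $u\in N_0^{1,p}(U)$ if the zero extension of $u$ lies in $N^{1,p}(X)$.

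We use the following rules \cite[Chapter 2]{BB}. First, $g_u=g_v$ a.e.\ on any set where $u-v$ is constant. Second,
\[
g_{\psi\circ u}\le\Lip(\psi)\,g_u,\qquad g_{\eta u}\le|\eta|\,g_u+\Lip(\eta)\,|u|\qquad\text{a.e.}
\]
for Lipschitz $\psi:\R\to\R$ and bounded Lipschitz $\eta:X\to\R$.

\begin{stand}
The measure $\mu$ is doubling, $1<p<Q$, and there are $c_P>0$ and $\Lambda\ge1$ such that
\begin{equation}\label{eq_PI}
\dashint_B|u-u_B|\,d\mu\le c_P\,r\,\|g_u\|_{\Lambda B}
\end{equation}
for all $u\in N^{1,p}(X)$ and all balls $B$ of radius $r$. The set $\Om\subset X$ is open and bounded.
\end{stand}

Multiplying by a cut-off function shows that \eqref{eq_PI} also holds for $u\in N^{1,p}_{\loc}(\Om)$ when $\Lambda B\Subset\Om$. Balls in $\Om$ are taken to have radius at most a fixed number $R_\Om$. This is automatic if $\Om\ne X$, and if $\Om=X$ then large radii give no new balls. There are $c_1,c_2,Q'>0$ such that
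\begin{equation}\label{eq_mass}
c_1r^Q\le\mu(B(x,r))\le c_2r^{Q'},\qquad x\in\Om,\quad 0<r\le R_\Om.
\end{equation}
The lower bound follows from \eqref{eq_doubling}. The upper bound is the standard consequence of doubling and connectedness \cite[Corollary 3.8 and Proposition 4.2]{BB}. We use it only to express our results in terms of the exponent $Q'$ of \cite{GMP}.

\subsection{Two elementary lemmas}
The first lemma compares a function with its averages. Outside Section \ref{sect_qmin} we use it only with $f=F=1$ and $\tau=0$.

\begin{lemma}\label{lemma_averages}
Let $\rho>0$, let $U\Subset\Om$ be open, and let $E$ be a measurable set with $B(y,\Lambda\rho)\subset U$ for all $y\in E$. Let $0\le\tau<p$, and let $f\ge0$ satisfy $f_{B(z,t)}\le Ft^{-\tau}$ for $z\in U$ and $t\le\Lambda\rho$. Then every $w\in N^{1,p}_{\loc}(\Om)$ satisfies
\[
\int_E|w(y)-w_{B(y,\rho)}|^pf(y)\,d\mu(y)\le CF\rho^{p-\tau}\int_Ug_w^p\,d\mu,
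\]
where $C=C(c_\mu,c_P,p,\tau)$.
\end{lemma}

\begin{proof}
If $d(y,z)<t$, then $\mu(B(z,t))\le c_\mu\,\mu(B(y,t))$. So for $h\ge0$ and $t\le\Lambda\rho$, Fubini's theorem gives
\begin{equation}\label{eq_fubini}
\int_Eh_{B(y,t)}f(y)\,d\mu(y)\le c_\mu\int_Uh(z)f_{B(z,t)}\,d\mu(z)\le c_\mu Ft^{-\tau}\int_Uh\,d\mu.
\end{equation}
Put $\rho_j=2^{-j}\rho$. At a Lebesgue point $y\in E$, doubling and \eqref{eq_PI} give
\[
|w(y)-w_{B(y,\rho)}|\le\sum_{j\ge0}|w_{B(y,\rho_{j+1})}-w_{B(y,\rho_j)}|
\le c_\mu c_P\sum_{j\ge0}\rho_j\|g_w\|_{B(y,\Lambda\rho_j)}.
\]
By \eqref{eq_fubini} with $h=g_w^p$, the $j$th term of the last sum has norm at most $\rho_j^{1-\tau/p}\big(c_\mu F\int_Ug_w^p\,d\mu\big)^{1/p}$ in $L^p(E,f\,d\mu)$. Sum over $j$.
\end{proof}

The second is the absorption lemma of Giaquinta and Giusti \cite{GG82}.

\begin{lemma}\label{lemma_absorb}
Let $0<\vartheta<1$, $\lambda>0$ and $D\ge0$. If $\phi:[a,b]\to[0,\infty)$ is bounded and
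\[
\phi(t)\le\vartheta\,\phi(T)+D(T-t)^{-\lambda}\qquad\text{for }a\le t<T\le b,
\]
then $\phi(a)\le C(\vartheta,\lambda)\,D(b-a)^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $S=\sup_t(b-t)^\lambda\phi(t)<\infty$. Taking $T=t+\nu(b-t)$ gives $S\le\vartheta(1-\nu)^{-\lambda}S+\nu^{-\lambda}D$. Choose $\nu\in(0,1)$ with $\vartheta(1-\nu)^{-\lambda}<1$.
\end{proof}

\section{Quasi-Minimizers and the Caccioppoli Inequality}\label{sect_qmin}

As in \cite{GMP}, let $\F(u;G)=\int_G\F_0(x,u,g_u)\,d\mu$, with an integrand of the following type.

\begin{struct}
There are $L\ge1$, $s>Q/p$ and nonnegative $f_0,f_1\in L^s(\Om)$ such that
\begin{equation}\label{eq_struct}
|z|^p-f_1(x)|u|^p-f_0(x)\le\F_0(x,u,z)\le L|z|^p+f_1(x)|u|^p+f_0(x).
\end{equation}
\end{struct}

Put $\delta=p/Q-1/s$ and $\tau=Q/s$, so that $p-\tau=Q\delta>0$. Extend $f_0$ and $f_1$ by zero. H\"older's inequality and \eqref{eq_mass} give, for $z\in\Om$ and $t\le R_\Om$,
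\begin{equation}\label{eq_morrey}
(f_i)_{B(z,t)}\le F_it^{-\tau},\qquad F_i:=c_1^{-1/s}\|f_i\|_{L^s(\Om)}.
\end{equation}

\begin{defn}
Let $K\ge1$. A function $u\in N^{1,p}_{\loc}(\Om)$ is a \emph{$K$-quasi-minimizer} if
\[
\F(u;U\cap\{u\ne v\})\le K\,\F(v;U\cap\{u\ne v\})
\]
whenever $U\Subset\Om$ is open and $u-v\in N^{1,p}_0(U)$.
\end{defn}

\begin{lemma}[Caccioppoli inequality]\label{lemma_cacc}
Let $u$ be a $K$-quasi-minimizer, $B=B(x,r)\Subset\Om$, $k\in\R$ and $w=(u-k)_\pm$. Then
\[
r\|g_w\|_{\frac12B}\le H\Big(\|w\|_B+(F_0+|k|^pF_1)^{1/p}\,r^{Q\delta/p}\Big),
\]
where $H$ depends only on $c_\mu,c_P,\Lambda,p,K,L,s,F_1$ and $R_\Om$.
\end{lemma}

We first control the term containing $f_1$, and then use Widman's hole filling \cite{Wi} in the usual way.

\begin{proof}
Since $-u$ is a quasi-minimizer for an integrand that satisfies \eqref{eq_struct}, we may take $w=(u-k)_+$. Put $\phi(t)=\int_{B(x,t)}g_w^p\,d\mu$. Fix $r/2\le t<T\le r$ and let $E=B(x,(t+T)/2)$.

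{\bf Part (1): The lower order term}.
Let $\rho=\e(T-t)$ with $0<\e\le1/(2\Lambda)$. We have $w(y)^p\le2^p|w(y)-w_{B(y,\rho)}|^p+2^p(w^p)_{B(y,\rho)}$. Apply Lemma \ref{lemma_averages} and \eqref{eq_fubini} with $f=f_1$ and $U=B(x,T)$. Since $\rho\le\e R_\Om$, we obtain
\begin{equation}\label{eq_lower}
\int_Ef_1w^p\,d\mu\le CF_1(\e R_\Om)^{Q\delta}\Big(\phi(T)+\frac1{\e^p(T-t)^p}\int_Bw^p\,d\mu\Big).
\end{equation}

{\bf Part (2): Hole filling}.
Let $0\le\eta\le1$ equal $1$ on $B(x,t)$ and $0$ outside $E$, with $\Lip(\eta)\le2/(T-t)$. Put $v=u-\eta w$ and $G=\{\eta w>0\}\subset E$. On $G$ we have $u=k+w$ and $v=k+(1-\eta)w$. Hence, a.e.\ on $G$,
\[
|u|,|v|\le|k|+w,\qquad g_u=g_w,\qquad g_v\le(1-\eta)g_w+\frac{2w}{T-t}.
\]
Also $g_w=0$ a.e.\ on $B(x,t)\setminus G$. The quasi-minimizing property and \eqref{eq_struct} therefore give, with $C_1=C_1(p,K,L)$,
\[
\phi(t)\le C_1\Big(\phi(T)-\phi(t)+\int_Ef_1w^p\,d\mu+\int_B\Big[\frac{w^p}{(T-t)^p}+f_0+|k|^pf_1\Big]d\mu\Big).
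\]
Insert \eqref{eq_lower}, with $\e$ so small that it contributes at most $\frac12\phi(T)$ plus a multiple of $(T-t)^{-p}\int_Bw^p\,d\mu$. Add $C_1\phi(t)$ to both sides and use $T-t\le r$. This yields
\[
\phi(t)\le\frac{C_1+\frac12}{C_1+1}\,\phi(T)+\frac C{(T-t)^p}\int_B\big[w^p+r^p(f_0+|k|^pf_1)\big]\,d\mu.
\]
Lemma \ref{lemma_absorb} bounds $r^p\phi(r/2)$ by a constant times the last integral. Divide by $\mu(\frac12B)\ge\mu(B)/c_\mu$ and use \eqref{eq_morrey}.
\end{proof}

\section{Local Boundedness and De Giorgi Classes}\label{sect_locbdd}

\subsection{A monotone mean}
For $A\ge1$ and a given function $u$, put
\[
m(k,B)=k+A\|(u-k)_+\|_B.
\]
Then $u_B\le m(k,B)$ for every $k$. The next lemma is the key step.

\begin{lemma}\label{lemma_monotone}
For each $H>0$ there is $A=A(c_\mu,c_P,\Lambda,p,H)\ge1$ with the following property. Let $u\in N^{1,p}_{\loc}(\Om)$, $B=B(x,r)\subset\Om$, $k\in\R$ and $e\ge0$. If $w=(u-k)_+$ satisfies
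\[
r\|g_w\|_{\frac12B}\le H(\|w\|_B+e),
\]
then there is $k'\ge k$ such that $m(k',\frac14B)\le m(k,B)+Ae$.
\end{lemma}

\begin{proof}
We may assume that $a=\|w\|_B$ is finite. Let $0<\e\le1/(4\Lambda)$ and put
\[
\rho=\e r,\qquad A=2c_\mu(2/\e)^Q,\qquad k'=k+\tfrac12Aa.
\]
For $y\in\frac14B$ we have $B(y,\rho)\subset B\subset B(y,2r)$, so \eqref{eq_doubling} gives $w_{B(y,\rho)}\le\frac12Aw_B\le\frac12Aa$. Therefore
\[
(u(y)-k')_+=\big(w(y)-\tfrac12Aa\big)_+\le|w(y)-w_{B(y,\rho)}|.
\]
Lemma \ref{lemma_averages}, with $E=\frac14B$ and $U=\frac12B$, now gives
\[
\|(u-k')_+\|_{\frac14B}\le C\e r\|g_w\|_{\frac12B}\le C\e H(a+e),
\]
where $C=C(c_\mu,c_P,p)$. Fix $\e$ so that $C\e H\le\frac12$. Then
\[
m(k',\tfrac14B)\le k+\tfrac12Aa+\tfrac12A(a+e)\le m(k,B)+Ae.\qedhere
\]
\end{proof}

\subsection{De Giorgi classes}
The class $DG_p(\Om)$ of \cite[Definition 4.3]{GMP} has parameters $C_0,\gamma\ge0$ and $\delta>0$. It consists of those $u\in N^{1,p}_{\loc}(\Om)$ for which every $w=(u-k)_\pm$ satisfies
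\begin{equation}\label{eq_DG}
\int_{B(x,r)}g_w^p\,d\mu\le\frac{C_0}{(R-r)^p}\int_{B(x,R)}w^p\,d\mu+\gamma^p\mu\big(B(x,R)\cap\{w>0\}\big)^{1-\frac pQ+\delta}
\end{equation}
whenever $0<r<R$ and $B(x,R)\subset\Om$. We work in a larger class.

\begin{defn}
Let $H,\kappa>0$ and $\Gamma\ge0$. A function $u\in N^{1,p}_{\loc}(\Om)$ belongs to $\D(\Om)=\D(\Om;H,\Gamma,\kappa)$ if
\begin{equation}\label{eq_D}
r\|g_w\|_{\frac12B}\le H\big(\|w\|_B+\Gamma r^\kappa\big)
\end{equation}
for all balls $B=B(x,r)\subset\Om$ and all $w=(u-k)_\pm$ with $k\in\R$.
\end{defn}

This class is preserved by $u\mapsto\pm u+\mathrm{const}$. To compare it with $DG_p(\Om)$, apply \eqref{eq_DG} to $\frac12B$ and $B$, and replace the level set by all of $B$. This gives \eqref{eq_D} with $H=H(c_\mu,p,C_0)$ and with $\gamma r\mu(B)^{\delta/p-1/Q}$ in place of $\Gamma r^\kappa$. Hence, by \eqref{eq_mass},
\begin{equation}\label{eq_inclusion}
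DG_p(\Om)\subset\D(\Om;H,c\gamma,Q'\delta/p),\qquad c=c_1^{-1/Q}c_2^{\delta/p}.
\end{equation}

From now on $A$ is the constant of Lemma \ref{lemma_monotone}. Unless stated otherwise, $C$ denotes constants that depend only on $c_\mu,c_P,\Lambda,p,H$ and $\kappa$.

\begin{lemma}[Mean value estimate]\label{lemma_submean}
Let $u\in\D(\Om)$, let $x$ be a Lebesgue point of $u$, and let $B=B(x,r)\subset\Om$. Then for all $k\in\R$,
\begin{equation}\label{eq_submean}
u(x)\le k+A\|(u-k)_+\|_B+C\Gamma r^\kappa.
\end{equation}
In particular, $u$ is essentially bounded on every $E\Subset\Om$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma_monotone} successively to the balls $B_j=4^{-j}B$, starting from $k_0=k$. We obtain levels $k_j$ with
\[
u_{B_j}\le m(k_j,B_j)\le m(k,B)+A\Gamma r^\kappa\sum_{i\ge0}4^{-i\kappa}.
\]
Let $j\to\infty$. For the last claim, apply \eqref{eq_submean} to $\pm u$ with $k=0$ and a fixed small $r$. By \eqref{eq_mass}, $\|u\|_{B(x,r)}$ is bounded for $x\in E$.
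\end{proof}

The same iteration covers quasi-minimizers.

\begin{prop}\label{prop_qmin}
Let $u$ be a $K$-quasi-minimizer and let $\Om'\Subset\Om$ be open. Then $M=\sup_{\Om'}|u|$ is finite, and $u\in\D(\Om';H,\Gamma,\kappa)$ with $H$ as in Lemma \ref{lemma_cacc}, $\Gamma=(F_0+M^pF_1)^{1/p}$ and $\kappa=Q\delta/p$.
\end{prop}

\begin{proof}
Fix $r$ so small that the $r$-neighborhood of $\Om'$ is $\Subset\Om$. Let $x\in\Om'$ be a Lebesgue point and $B_j=B(x,4^{-j}r)$. By Lemma \ref{lemma_cacc}, we may apply Lemma \ref{lemma_monotone} on $B_j$ at any level $k\ge0$ with $e=b\,4^{-j\kappa}(1+k)$, where $b$ is independent of $x$, $j$ and $k$. Starting from $k_0=0$, we obtain levels $k_j\ge0$ such that $m_j=m(k_j,B_j)\ge k_j$ satisfies
\[
1+m_{j+1}\le(1+Ab\,4^{-j\kappa})(1+m_j).
\]
The product of these factors converges and $u_{B_j}\le m_j$. So $u(x)$ is at most a constant times $1+\|u\|_{B(x,r)}$. The same holds for $-u$, and thus $M<\infty$.

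Lemma \ref{lemma_cacc} now gives \eqref{eq_D} for $|k|\le M$. If $|k|>M$, then a.e.\ on $\Om'$ the function $w$ either vanishes or exceeds the truncation at one of the levels $\pm M$ by a constant. So \eqref{eq_D} holds for these $k$ too.
\end{proof}

By \eqref{eq_inclusion} and Proposition \ref{prop_qmin}, everything that follows applies to $DG_p(\Om)$, and locally to quasi-minimizers. For the latter, $\Gamma$ involves a local bound for $|u|$, as does $\gamma$ in \cite{GMP}.

\section{H\"older Continuity}\label{sect_holder}

Both theorems come from the following lemma. Its proof rests on a count: crossing $N$ dyadic levels changes $\log_2u$ by $N$, but costs only $N^{1/p}$ in the $L^p$ norm of the gradient.

\begin{lemma}[Expansion of positivity]\label{lemma_expansion}
Let $u\in\D(\Om)$ and $B=B(x_0,r)$, with $2\Lambda B\subset\Om$ and $u\ge0$ a.e.\ on $2\Lambda B$. If $h\ge0$, $0<\theta<1$ and
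\[
\mu(B\cap\{u\ge h\})\ge\theta\mu(B),
\]
then
\[
\inf_{\frac12B}u\ge\xi h-C\Gamma r^\kappa,
\]
where $\xi\in(0,1)$ depends only on $\theta,c_\mu,c_P,\Lambda,p$ and $H$.
\end{lemma}

\begin{proof}
Since $p>1$, we can fix an integer $N\ge1$ with
\[
3c_PH\theta^{-1}N^{\frac1p-1}\le c_\mu^{-2}(2A)^{-p}.
\]
Put $k_j=2^{-j}h$ and $\xi=2^{-N-1}$. We may assume $\Gamma(2\Lambda r)^\kappa<k_N$, since otherwise the claim follows from $u\ge0$.

{\bf Part (1): A measure estimate}.
Let $v=\min\{N,(\log_2(h/u))_+\}$, with $v=N$ where $u\le0$. This is a Lipschitz function of $u$. It equals $0$ on $\{u\ge h\}$ and $N$ on $\{u\le k_N\}$, so $g_v=0$ a.e.\ on these sets.

For $0\le j<N$, the function $w_j=(k_j-u)_+$ is at most $k_j$ on $2\Lambda B$. So \eqref{eq_D} on that ball gives $r\|g_{w_j}\|_{\Lambda B}\le Hk_j$. On $\{k_{j+1}\le u<k_j\}$ we have
\[
g_v\le\frac{g_u}{k_{j+1}\ln2}\le\frac{3g_{w_j}}{k_j}\qquad\text{a.e.}
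\]
Summing over these $N$ layers gives $r\|g_v\|_{\Lambda B}\le3HN^{1/p}$. Since $|v-v_B|=v_B$ on $\{u\ge h\}$, the Poincar\'e inequality yields $\theta v_B\le3c_PHN^{1/p}$. Hence
\begin{equation}\label{eq_small}
\frac{\mu(B\cap\{u\le k_N\})}{\mu(B)}\le\frac{v_B}N\le c_\mu^{-2}(2A)^{-p}.
\end{equation}

{\bf Part (2): A pointwise estimate}.
Let $x\in\frac12B$ be a Lebesgue point and $B'=B(x,r/2)$. Then $B'\subset B\subset4B'$, so \eqref{eq_small} gives $\|(k_N-u)_+\|_{B'}\le k_N/(2A)$. Lemma \ref{lemma_submean}, applied to $-u$ at the level $-k_N$, shows that
\[
u(x)\ge k_N-\tfrac12k_N-C\Gamma r^\kappa=\xi h-C\Gamma r^\kappa.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_holder}
There is $\alpha=\alpha(c_\mu,c_P,\Lambda,p,H)>0$ such that, with $\beta=\min\{\alpha,\kappa\}$, every $u\in\D(\Om)$ satisfies
\begin{equation}\label{eq_holder}
\osc_{B(x,r)}u\le C\Big[\Big(\frac rR\Big)^\alpha\osc_{B(x,R)}u+\Gamma R^{\kappa-\beta}r^\beta\Big]
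\end{equation}
whenever $0<r\le R$ and $B(x,R)\subset\Om$. In particular, $u$ has a locally $\beta$-H\"older continuous representative. For $u\in DG_p(\Om)$ this holds with $\Gamma=c\gamma$ and $\kappa=Q'\delta/p$.
\end{thm}

\begin{proof}
Put $\sigma=4\Lambda$. Let $B(x,\sigma\rho)\subset\Om$, and suppose that the oscillation $\omega$ of $u$ on this ball is finite. The functions $u-\inf_{B(x,\sigma\rho)}u$ and $\sup_{B(x,\sigma\rho)}u-u$ are nonnegative there and add up to $\omega$. So one of them is at least $\omega/2$ on half of $B(x,2\rho)$. Applying Lemma \ref{lemma_expansion} to it with $\theta=\frac12$, we get
\begin{equation}\label{eq_decay}
\osc_{B(x,\rho)}u\le\vartheta\osc_{B(x,\sigma\rho)}u+C\Gamma\rho^\kappa,\qquad\vartheta=1-\xi/2.
\end{equation}
This is trivially true if $\omega=\infty$.

Define $\alpha$ by $\vartheta=\sigma^{-2\alpha}$, so that $\vartheta\sigma^\beta\le\sigma^{-\alpha}<1$. By \eqref{eq_decay}, the oscillations $\omega_j$ on $B(x,\sigma^{-j}R)$ satisfy
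\[
\omega_j\le\vartheta^j\omega_0+C\Gamma R^\kappa\sum_{i=1}^j\vartheta^{j-i}\sigma^{-i\beta}
\le\sigma^{-j\alpha}\omega_0+C\Gamma R^\kappa\sigma^{-j\beta}.
\]
Choosing $j$ with $\sigma^{-j-1}R<r\le\sigma^{-j}R$ gives \eqref{eq_holder}.

As $u$ is locally bounded, it follows that $\tilde u(x)=\lim_{r\to0}u_{B(x,r)}$ exists at every $x\in\Om$. It equals $u$ a.e., and $|\tilde u(x)-\tilde u(y)|\le\osc_{B(x,2d(x,y))}u$ for nearby points $x\ne y$. Thus $\tilde u$ is locally $\beta$-H\"older continuous.
\end{proof}

This contains \cite[Theorem 5.4]{GMP}. The exponent $Q'$ there is an unspecified one for which \eqref{eq_mass} holds, so it may be decreased, and $\alpha$ does not depend on it. Once $Q'\delta/p\le\alpha$, the last term in \eqref{eq_holder} is $c\gamma r^{Q'\delta/p}$, which is the form stated there. The factor $\gamma^p$ in \cite{GMP} makes no difference, since their constant may depend on $\gamma$.

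\section{The Harnack Inequality}\label{sect_harnack}

We now work with the continuous representative. Lemma \ref{lemma_expansion} bounds the infimum of $u$ on a small ball by a power of the radius, and \eqref{eq_decay} bounds the oscillation by a fraction of the supremum. Lemma \ref{lemma_absorb} combines the two.

\begin{thm}\label{thm_harnack}
Let $u\in\D(\Om)$ and $B=B(x_0,R)$, with $4\Lambda B\subset\Om$ and $u\ge0$ on $4\Lambda B$. Then
\[
\sup_Bu\le C\Big(\inf_Bu+\Gamma R^\kappa\Big).
\]
In particular, if $u\in DG_p(\Om)$, then $\sup_Bu\le C\big(\inf_Bu+c\gamma R^{Q'\delta/p}\big)$.
\end{thm}

\begin{proof}
Put $J=\inf_Bu+\Gamma R^\kappa$.

{\bf Part (1): Infima on small balls}.
Fix $x\in\frac32B$. For $0<\rho\le R/2$, put
\[
I(\rho)=\inf_{B(x,\rho)}u+\Gamma R^\kappa.
\]
We apply Lemma \ref{lemma_expansion} with $h=\inf_{B(x,\rho)}u$ and $\theta=c_\mu^{-4}$ in two ways.
\begin{itemize}
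\item If $\rho\le R/4$, use the ball $B(x,4\rho)$. This is allowed because $B(x,8\Lambda\rho)\subset4\Lambda B$, and it gives $I(\rho)\le C_2I(2\rho)$.
\item If $R/4<\rho\le R/2$, use the ball $2B$. Since $B(x,\rho)\subset2B\subset B(x,16\rho)$, this gives $I(\rho)\le C_2J$.
\end{itemize}
Here $C_2\ge2$ depends on the same data as $C$. Given $\rho\le R/2$, choose $n\ge0$ with $R/4<2^n\rho\le R/2$. Then, with $\lambda=\log_2C_2$,
\begin{equation}\label{eq_power}
I(\rho)\le C_2^{n+1}J\le(R/\rho)^\lambda J.
\end{equation}

{\bf Part (2): Absorption}.
The function $\phi(t)=\sup_{B(x_0,t)}u$ is bounded on $[R,\frac32R]$ by Lemma \ref{lemma_submean}. Let $R\le t<T\le\frac32R$, $x\in B(x_0,t)$ and $\rho=(T-t)/(4\Lambda)$. On $B(x,4\Lambda\rho)\subset B(x_0,T)$ we have $0\le u\le\phi(T)$. So \eqref{eq_decay} and \eqref{eq_power} give
\[
u(x)\le\inf_{B(x,\rho)}u+\osc_{B(x,\rho)}u\le\vartheta\,\phi(T)+C\Big(\frac R{T-t}\Big)^\lambda J.
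\]
Take the supremum over $x\in B(x_0,t)$. Lemma \ref{lemma_absorb} then gives $\phi(R)\le CJ$.
\end{proof}

This is \cite[Theorem 6.2]{GMP}, with $4\Lambda B$ in place of $4B$. The following example, in the spirit of \cite[Section 10]{BjM}, shows that a factor of order $\Lambda$ is necessary.

\begin{eg}\label{eg}
Fix $\Lambda\ge12$. Let $X=\mathbb C$ carry Lebesgue measure and the metric of a folded plane,
\[
d(x+iy,x'+iy')^2=(x-x')^2+(1-\Lambda^{-2})(|y|-|y'|)^2+\Lambda^{-2}(y-y')^2.
\]
Then $|z-z'|/\Lambda\le d(z,z')\le|z-z'|$, and $|\nabla u|\le g_u\le\Lambda|\nabla u|$. So the Standing Hypotheses hold with $p=2$, $c_\mu=4\Lambda^2$ and dilation $\Lambda$.

On the domain $\Om=\{|z|<3\}\setminus[0,\infty)$, the function $u=\arg z\in(0,2\pi)$ is positive and harmonic. The classical Caccioppoli inequality, with cut-off functions that are Lipschitz for $d$, shows that $u\in DG_2(\Om)$ with $\gamma=0$.

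For $0<\e<1/\Lambda$, let $B=B(1+i\e,3\e/\Lambda)$. The ball $\frac\Lambda3B=B(1+i\e,\e)$ misses the real axis and lies in $\Om$. Hence $4B\subset\Om$. But $B$ contains both $1+i\e$ and $1-i\e$, so $\inf_Bu\le\e$ and $\sup_Bu\ge\pi$. Letting $\e\to0$ rules out every inequality $\sup_Bu\le C\inf_Bu+cR^\kappa$ with $\kappa>0$, where $R$ is the radius of $B$.
\end{eg}

\end{document}
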